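# Longitudinal policies, sensitivity analysis, and the smoothness of sharp bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Sharp bounds on causal effects are usually non-smooth functionals, and efficient inference for them has relied on positivity and margin conditions. We study the sensitivity model in which unmeasured confounders, possibly persistent and time-varying, explain at most a fraction $\rho$ of the residual variance of treatment. For any number of timepoints, we obtain sharp bounds for two classes of interventions: generalized policies on finite treatment sets, and tilts of the true treatment mechanism for arbitrary treatments. Our main result is that these bounds are automatically smooth. Apart from a minimization over one scalar, they have a von Mises expansion with a one-signed quadratic remainder at *every* observed data distribution. For generalized policies, the efficient influence function is bounded in terms of $\rho$ and the average residual variance of treatment alone, whatever the overlap or the number of timepoints. This yields efficient estimators that need no positivity or margin condition. Finally, we show that tilting the true mechanism can give far narrower bounds than the best generalized policy.

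## 1 Introduction

Many causal questions concern a policy: a rule that assigns treatment from a subject's history, perhaps at random and perhaps repeatedly. In observational data, one would like to report the sharp bounds on its effect implied by a stated amount of unmeasured confounding, together with confidence limits.

Levis et al. (2024) developed this program for a single treatment. They observed that bounds for a stochastic intervention stay wide even as its treatment distribution approaches the observed one. They repaired this with *generalized policies*, which may consult the natural value of treatment. Among the problems they left open are time-varying treatments, $L_2$-type sensitivity models, and estimation for general target distributions.

Two obstacles stand in the way. Sharp bounds are values of optimization problems, so they tend to have kinks, which is why several estimators of Levis et al. require margin conditions. In addition, longitudinal analyses involve products of inverse probabilities, whose variance can be infinite or exponential in the number of timepoints.

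In this work, we show that both obstacles disappear when confounding is measured by the share of treatment variance it explains. We express the sharp bound as a martingale transport problem (Theorem 1). We then prove that, at a worst-case confounder, the complete data influence function *does not depend on the confounder* and is *bounded*. It is an influence function for the penalized bound, with a quadratic remainder whose constant is the same for all data distributions (Theorem 2). Efficient inference follows (Theorem 3). For deterministic regimes, the bound reduces to an explicit convex program with one unknown function per timepoint.

The theory also covers interventions that multiply each subject's *true* odds of treatment by a constant. This is the natural reading of the incremental interventions of Kennedy (2019) when confounders are unmeasured. Their bounds collapse at the observational regime without any use of the natural value of treatment. For one binary treatment, their assumption-free bounds are never wider than those of the optimal policy of Levis et al. Over long horizons they can shrink to a point while those of every corresponding generalized policy become vacuous.

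### 1.1 Related work on sensitivity analysis

Under the odds ratio model of Tan (2006), sharp bounds for a point treatment are due to Dorn and Guo (2023). Dorn et al. (2025) estimate them efficiently under positivity and a bounded outcome density. Tan (2025) gives population bounds for static longitudinal regimes. Shen et al. (2026) consider incremental effects and leave longitudinal estimation open. These last authors, like Levis et al., tilt the observed propensity score. Agniel et al. (2026) note that this changes the meaning of the intervention, and ask for a sensitivity analysis that preserves it.

Explained variance is a standard measure of confounding (Imbens, 2003; Cinelli and Hazlett, 2020). Chernozhukov et al. (2021) and Zhang and Zhao (2022) give nonparametric $L_2$ analyses, which require square-integrable inverse probability weights. Susmann et al. (2025) avoid positivity under unconfoundedness by smoothing a bound. We smooth nothing: our target is the sharp bound itself.

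Several tools come from elsewhere. Our duality is of the kind used in Bayesian persuasion (Kamenica and Gentzkow, 2011; Kolotilin et al., 2025) and martingale transport (Beiglböck et al., 2013). That convex envelopes inherit smoothness is known in finite dimensions (Kirchheim and Kristensen, 2001). That estimated dual solutions give valid bounds is used by Dorn et al. (2025) and Ji et al. (2023). To our knowledge, Theorem 2 has no precedent in sensitivity analysis, even for one timepoint.

### 1.2 Structure of the paper

Section 2 defines the interventions and the sensitivity model. Section 3 gives the sharp bounds, the smoothness theorem, and explicit solutions. Section 4 treats estimation, and Section 5 discusses limitations. Proofs are in the appendices.

## 2 Latent Mechanisms and Motivation

We observe independent copies of $O=(X_1,A_1,\dots,X_T,A_T,Y)\sim P$, with $Y\in[0,1]$. All variables take values in standard Borel spaces. Treatments lie in the unit ball of $\mathbb R^p$, and finitely many levels are coded as standard basis vectors. Let $H_t=(X_1,A_1,\dots,A_{t-1},X_t)$ and $Z=1-Y$.

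**Assumption 1 (Latent structural model).** There are unmeasured variables $U_1,\dots,U_T$ such that $X_1,U_1,A_1,\dots,X_T,U_T,A_T,Y$ are generated in this order, each from a Markov kernel given its predecessors. An intervention replaces the treatment kernels and leaves the others unchanged.

This assumption does not restrict $P$. Write $P^*$ for the law of the complete data, and $\mathcal M(P)$ for the class of such laws with observed margin $P$. With $G_t=(H_t,U_1,\dots,U_t)$, the true and observed propensity scores are
$$e_t=\mathbb E(A_t\mid G_t),\qquad \pi_t=\mathbb E(A_t\mid H_t).$$
For finite treatments, $e_t(a)$ is the probability of level $a$.

**Example 1 (Generalized policy).** Treatment takes finitely many values. At time $t$, a natural value $a$ is drawn from $e_t$, and level $a'$ is assigned with known probability $K_t(a'\mid a)$, which may depend on $H_t$. Set
$$q_t(a')=\sum_a e_t(a)K_t(a'\mid a),\qquad w_t=q_t(A_t)/e_t(A_t).$$
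This class contains static, dynamic and stochastic regimes, and the modified treatment policies of Díaz et al. (2023).

**Example 2 (Latent tilt).** Treatment is arbitrary, and $W_t=\omega_t(H_t,A_t)\in[1/B,B]$ for known $\omega_t$. The intervention multiplies the law of $A_t$ given $G_t$ by
$$w_t=W_t/\alpha_t,\qquad \alpha_t=\mathbb E(W_t\mid G_t).$$
For a binary treatment, taking $W_t=e^\delta$ for the treated and $1$ otherwise multiplies the true odds by $e^\delta$.

Let $\psi$ be the mean of $Y$ under the intervention, and put $R_t=w_1\cdots w_t$, $R_0=1$. The intervention law is $R_T\cdot P^*$ plus a measure on trajectories that use a level with $e_t(a)=0$; this second part vanishes for tilts. Such trajectories are $P^*$-null, so the outcome kernel is unrestricted on them. The largest value of $\psi$ compatible with $P^*$ is therefore
$$F(P^*)=1-\mathbb E(ZR_T)\in[0,1].$$

**Model 1 (Explained variance).** Let $r(P^*)=\sum_t\mathbb E|A_t-e_t|^2$ and $r(P)=\sum_t\mathbb E|A_t-\pi_t|^2$. For some $\rho\in[0,1]$,
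$$r(P^*)\ge(1-\rho)\,r(P).$$

Thus $\rho$ bounds the partial $R^2$ of the confounders for treatment, pooled over time. At $\rho=1$ there is no restriction. For finite treatments, $\rho=0$ means $e_t=\pi_t$. We write $\overline\psi_\rho(P)$ for the supremum of $F$ over the laws in $\mathcal M(P)$ that satisfy Model 1. Lower bounds follow by replacing $Y$ with $1-Y$.

### 2.1 Motivating example

Let $T=1$, let $X$ be uniform on $[0,1]$, and let the probability of treatment be $X$. Suppose $Y$ is an independent fair coin, and consider treating everyone. Under unconfoundedness the efficiency bound is $\mathbb E\{1/(4X)\}=\infty$. Under the model of Tan (2006), a second difficulty appears. The upper bound involves $\min\{\Gamma\mu(X),\,1-(1-\mu(X))/\Gamma\}$, where $\mu$ is the outcome regression among the treated, so there is a potential kink at every $X$.

Neither difficulty arises in Model 1 with $\rho>0$. At little cost in explained variance, a confounder can make treatment impossible where it is already rare. Weak overlap then shows up in the width of the bounds and not in their sampling variance.

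For a second example, take no covariates, treatment probability $1/2$, and a binary outcome with risks $0.02$ and $0.01$ among treated and controls. Double the odds of treatment and let $\rho=1$. For the maximal policy of Levis et al., the change in risk lies in $[-0.0017,\,0.165]$. For the latent tilt, it lies in $[-0.0025,\,0.0096]$. Without confounding, both changes equal $0.0017$.

## 3 General Methodology

### 3.1 Sharp bounds

Let $S_t=A_t$ in Example 1 and $S_t=(A_t,W_t)$ in Example 2. Then $m_t=\mathbb E(S_t\mid G_t)$ ranges over a compact convex set: the simplex, or the unit ball times $[1/B,B]$. We can write $1-ZR_T=f(O,m)$ with $m=(m_1,\dots,m_T)$. On the boundary of the simplex, $f$ is defined by replacing $e_t(A_t)$ with $e_t(A_t)+1/k$ in each denominator and letting $k\to\infty$.

Call a law of $(O,M_1,\dots,M_T)$ *calibrated* if $O\sim P$ and $\mathbb E(S_t\mid H_t,M_1,\dots,M_t)=M_t$ for all $t$. This is a martingale constraint on a coupling of the data with the propensity scores. A *multiplier* $\lambda$ is a list of bounded functions $\lambda_t(H_t,m_1,\dots,m_t)$, measurable in $H_t$ and continuous in $m$. For $\kappa\ge0$ define
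$$V_\kappa(P)=\sup_{P^*\in\mathcal M(P)}\{F(P^*)+\kappa\, r(P^*)\},$$
$$\zeta_{\kappa,\lambda}(O)=\sup_m\Big\{f(O,m)+\kappa\sum_t|A_t-e_t|^2+\sum_t\lambda_t^\top(S_t-m_t)\Big\},$$
where in the second display $e_t$ is the corresponding component of $m_t$.

**Theorem 1.** *In Examples 1 and 2, the identified set for $\psi$ under Model 1 is a closed interval. Its upper endpoint satisfies*
$$\overline\psi_\rho(P)=\inf_{\kappa\ge0}\{V_\kappa(P)-\kappa(1-\rho)r(P)\},\qquad V_\kappa(P)=\inf_\lambda\mathbb E_P\,\zeta_{\kappa,\lambda}(O).\tag{1}$$
*The suprema defining $\overline\psi_\rho$ and $V_\kappa$ are attained by calibrated laws, with $U_t=M_t$.*

### 3.2 Smoothness of the bounds

If the confounders were observed, $F+\kappa r$ would have the uncentered influence function
$$\varphi^*=1-ZR_T+\sum_tD_t+\kappa\sum_t|A_t-e_t|^2.\tag{2}$$
In Example 2, $D_t=\mathbb E(ZR_T\mid G_t)(w_t-1)$. In Example 1, $D_t=J_t-N_t$, where
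$$J_t=R_t\,v_t(A_t),\qquad N_t=R_{t-1}\sum_{a'}K_t(a'\mid A_t)\,v_t(a').$$
Here $v_t(a)=\mathbb E(Zw_{t+1}\cdots w_T\mid G_t,A_t=a)$, taken to be zero if $e_t(a)=0$. In general $\varphi^*$ depends on the confounders and is unbounded.

Call a bounded function $\varphi$ a *$\kappa$-certificate at $P$* if $\mathbb E_{P'}\varphi\ge V_\kappa(P')$ for all $P'\ll P$. Each $\zeta_{\kappa,\lambda}$ is one, at every $P$. Let $\|\cdot\|$ denote the $L_2(P)$ norm, and define the conditional Hellinger distance by
$$d_H^2(P,\overline P)=\mathbb E_P\int\Big\{\sqrt{dP(\cdot\mid X_1)}-\sqrt{d\overline P(\cdot\mid X_1)}\Big\}^2.$$

**Theorem 2.** *There are constants $L$ and $C$, depending only on $(\kappa,T,B)$ and nondecreasing in $\kappa$, with the following property. For every $P$ there is a function $\varphi_{\kappa,P}(O)\in[0,L]$, with mean $V_\kappa(P)$, such that:*

*(i) Under every $P^*$ attaining $V_\kappa(P)$, we have $\varphi^*=\varphi_{\kappa,P}(O)$ almost surely.*

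*(ii) Whenever $P\ll\overline P$,*
$$0\le\mathbb E_P\,\varphi_{\kappa,\overline P}(O)-V_\kappa(P)\le C\,d_H^2(P,\overline P).$$

*(iii) Every $\kappa$-certificate $\varphi$ at $P$ satisfies*
$$\|\varphi-\varphi_{\kappa,P}\|^2\le C(1+\|\varphi\|_\infty)\{\mathbb E_P\varphi-V_\kappa(P)\}.$$

*For generalized policies one can take $L=1+4\kappa T$ and $C=C_0T^2L$, with $C_0$ a universal constant.*

The theorem places no condition on $P$. Part (ii) is a von Mises expansion whose remainder is always conservative. Part (iii) says that any nearly optimal dual solution is close to the influence function.

Three observations drive the proof. First, $V_\kappa$ is concave, because a confounder may record which component of a mixture a subject came from. Second, reweighting a worst-case law gives a smooth lower bound on $V_\kappa$ that touches it at $P$, and a concave function with such a lower bound has no kink. Third, if a rare treatment carried a large weight, the confounder would gain by revealing who receives it. This forces boundedness.

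Put $\beta=\sum_t|A_t-\pi_t|^2$ and $\Phi_\kappa=\varphi_{\kappa,P}-\kappa(1-\rho)\beta$.

**Corollary 1.** *Let $r(P)>0$ and $\rho>0$. The infimum over $\kappa$ in (1) is attained, and all minimizers lie in $[0,1/\{\rho\,r(P)\}]$. For all but countably many $\rho$, the minimizer $\kappa^*$ is unique. In that case $\overline\psi_\rho$ is pathwise differentiable at $P$ in the nonparametric model, with efficient influence function $\Phi_{\kappa^*}-\overline\psi_\rho(P)$. For generalized policies, with $\bar r=r(P)/T$,*
$$\operatorname{Var}(\Phi_{\kappa^*})\le\frac14\Big(1+\frac{6}{\rho\,\bar r}\Big)^2.\tag{3}$$

The right side of (3) does not involve the policy, the smallest propensity score, or, given $\bar r$, the number of timepoints. At $\rho=1$ we have $\overline\psi_1=V_0$, so Theorem 2 gives differentiability with no exceptions.

### 3.3 Deterministic regimes

Let treatment be binary, and consider the regime that always treats. Any deterministic dynamic regime reduces to this one by relabeling the levels at each history. Let $\tau$ be the first untreated time, with $\tau=T+1$ if there is none. For $y\le\theta$, define
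$$\eta(y,\theta)=y+\big(\sqrt{2\kappa}-\sqrt{\theta-y}\big)_+^2.$$
Given bounded functions $\theta_t(X_1,\dots,X_t)$, set $\xi_0(y)=y$ and $\xi_t(y)=\eta\{\xi_{t-1}(y),\theta_t\}$. Call $\theta$ *admissible* if $\theta_t\ge\xi_{t-1}(1)$ for all $t$, and let
$$\varphi_\theta=\mathbf 1(\tau\le T)\,\theta_\tau+\mathbf 1(\tau>T)\,\xi_T(Y)+\kappa\sum_{t>\tau}|A_t-\pi_t|^2.$$

**Proposition 1.** *We have $V_\kappa(P)=\inf\mathbb E_P\varphi_\theta$ over admissible $\theta$, and this is a convex program. Each $\varphi_\theta$ is a $\kappa$-certificate, even if $\pi_t$ is replaced by any bounded function of $H_t$.*

The nested form resembles that of Tan (2025) for the odds ratio model, but no inverse probability appears. For instance, in the first example of Section 2.1, suppose instead that all treated outcomes are zero. Then $V_\kappa=\kappa/3+(18\kappa)^{-1/2}$ for $\kappa\ge1/2$, and $\overline\psi_\rho=\rho^{1/3}/2$.

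When $T=1$, the formula also covers the maximal policy of Levis et al. for a target probability $q\ge\pi$. That policy treats with probability $p(X)=(q-\pi)/(1-\pi)$ and otherwise keeps the natural value. Apply Proposition 1 to the outcome $1-pZ$ and subtract $\mathbb E\{(1-p)Z\}$.

### 3.4 Latent tilts

Here $\rho=1$, so confounding is unrestricted. For binary treatments we now write $A_t\in\{0,1\}$, and let $\pi_t$ be the probability of treatment. A *$q_\delta$-policy* is a generalized policy whose kernels carry $\pi_t$ to $q_{\delta,t}=e^\delta\pi_t/(e^\delta\pi_t+1-\pi_t)$. Without confounding, it has the same effect as the latent tilt with $W_t=e^{\delta A_t}$.

**Proposition 2.** *Let $T=1$.*

*(i) For a latent tilt of an arbitrary treatment,*
$$\overline\psi_1(P)=\mathbb E(Y)+\inf_g\mathbb E\{Wg(O)^2\},$$
*where the infimum is over measurable $g\ge0$ such that, for all $x,a,a',y,y'$,*
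$$\{g(x,a,y)+g(x,a',y')\}^2\ge(y-y')\Big\{\frac1{\omega(x,a')}-\frac1{\omega(x,a)}\Big\}.\tag{4}$$

*(ii) Let $A$ and $Y$ be binary, $W=e^{\delta A}$, and $\delta>0$. Put $p_{ay}=P(A=a,Y=y\mid X)$ and $\chi(u,v)=(e^\delta-1)uv/(e^\delta u+v)$, with $\chi(0,0)=0$. The identified set for $\psi-\mathbb E(Y)$ is*
$$\big[-\mathbb E\chi(p_{10},p_{01}),\ \mathbb E\chi(p_{11},p_{00})\big].$$

*(iii) For binary $A$ and any $Y\in[0,1]$, the identified set for the latent tilt has width at most $\mathbb E|q_\delta-\pi|$. For every $q_\delta$-policy, the width is at least this large.*

Part (i) has the form of the dual of an unbalanced transport problem (Liero et al., 2018). Over many timepoints, the gap in part (iii) can be extreme.

**Proposition 3.** *For any latent tilt and any $T$,*
$$|\psi-\mathbb E(Y)|^2\le\frac12\sum_t\mathbb E\{\log\mathbb E(W_t\mid H_t)-\log W_t\}.$$
*If $A_t\in[0,1]$ and $W_t=e^{\delta A_t}$, then $|\psi-\mathbb E(Y)|\le|\delta|\sqrt T/4$. In contrast, for binary treatments with $\pi_t\in[\epsilon,1-\epsilon]$, the identified set of every $q_\delta$-policy has width at least*
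$$1-\exp\{-T\epsilon(1-\epsilon)(1-e^{-|\delta|})\}.$$

Thus, if $\delta T\to\infty$ and $\delta\sqrt T\to0$, the bounds for the latent tilt collapse while those for every $q_\delta$-policy approach $[0,1]$. The same square-root gain is familiar from composing exponential mechanisms in differential privacy (Dong et al., 2020).

## 4 Estimation and Inference

We use three independent samples of size $n$. Rotating their roles and averaging recovers full-sample efficiency. Fix $\kappa_{\max}\ge1/\{\rho\,r(P)\}$, and let $\mathcal K_n$ be the grid on $[0,\kappa_{\max}]$ with spacing $\kappa_{\max}2^{-\lceil\log_2n\rceil}$.

1. From the first sample, obtain estimates $\widehat\pi_t$ in the unit ball, and a $\kappa$-certificate $\widehat\varphi_\kappa$ for each $\kappa\in\mathcal K_n$. Set $\widehat\Phi_\kappa=\widehat\varphi_\kappa-\kappa(1-\rho)\sum_t|A_t-\widehat\pi_t|^2$.
2. Let $\widehat\kappa$ minimize the average of $\widehat\Phi_\kappa$ over the second sample.
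3. Let $\widehat\psi$ and $\widehat\sigma^2$ be the mean and variance of $\widehat\Phi_{\widehat\kappa}$ in the third sample, whose empirical measure we write as $\mathbb P_n$.

The relevant errors are
$$\Delta_1=\sum_t\|\widehat\pi_t-\pi_t\|^2,\qquad\Delta_2=\max_{\kappa\in\mathcal K_n}\{\mathbb E_P\widehat\varphi_\kappa-V_\kappa(P)\}.$$

Certificates can be obtained in two ways. One may take $\widehat\varphi_\kappa=\varphi_{\kappa,\widehat P}$ for a fitted law $\widehat P\gg P$. Then $\Delta_2\le C\,d_H^2(P,\widehat P)$ by Theorem 2(ii). Alternatively, one may minimize the empirical mean of $\zeta_{\kappa,\lambda}$ or $\varphi_\theta$ over a class of functions. Then $\Delta_2$ is the excess risk of a convex learning problem, and Theorem 2(iii) is the variance condition that permits fast rates.

**Theorem 3.** *Let $\rho>0$ and $r(P)>0$, and suppose the $\widehat\varphi_\kappa$ are bounded by a constant.*

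*(i) Given the first two samples, $\widehat\psi$ has mean at least $\overline\psi_\rho-\kappa_{\max}\Delta_1$. Suppose $\Delta_1=o_P(n^{-1/2})$ and the conditional variance of $\widehat\Phi_{\widehat\kappa}$ is bounded away from zero. Then $\widehat\psi+z_{1-\alpha}\widehat\sigma/\sqrt n$ is an asymptotically valid $1-\alpha$ upper confidence limit for $\overline\psi_\rho$, however large $\Delta_2$ is.*

*(ii) We have $\widehat\psi-\overline\psi_\rho=O_P(n^{-1/2}+\Delta_1+\Delta_2)$.*

*(iii) If $\kappa^*$ is unique and $\Delta_1+\Delta_2=o_P(n^{-1/2})$, then*
$$\widehat\psi-\overline\psi_\rho=\mathbb P_n(\Phi_{\kappa^*}-\overline\psi_\rho)+o_P(n^{-1/2}),$$
*so $\widehat\psi$ is nonparametric efficient.*

Thus nuisance errors of order $o_P(n^{-1/4})$ suffice, with no positivity or margin condition. When $\rho=1$, one can fix $\kappa=0$. No propensity model is then needed, and Hoeffding's inequality gives a confidence limit valid in finite samples.

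## 5 Discussion

Limiting the variance that confounders explain gives sharp bounds that are regular statistical targets at any horizon. They remain regular where the effect under unconfoundedness is not. The price is paid in identification, since under weak overlap a small $\rho$ can already produce wide bounds.

Some limitations remain. Our results for generalized policies require finitely many treatment levels and known kernels. If a kernel is estimated on separate data, inference concerns the resulting policy. We do not claim the smoothness theorem for pointwise odds ratio models, which are not preserved by reweighting. At the countably many exceptional values of $\rho$, we obtain validity and a rate but not efficiency. Finally, outside Propositions 1 and 2, a direct discretization of the dual problem grows exponentially with $T$, and small $\Delta_2$ may be hard to achieve for long histories.

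## References

Agniel, D., Rubinstein, M., Han, L., Yu, A., Finnerty, M. T., Horvitz-Lennon, M. V., and Normand, S.-L. T. (2026). Vector incremental treatment effects. arXiv:2611.00417.

Beiglböck, M., Henry-Labordère, P., and Penkner, F. (2013). Model-independent bounds for option prices: a mass transport approach. *Finance and Stochastics* 17.

Castaing, C., Raynaud de Fitte, P., and Valadier, M. (2004). *Young Measures on Topological Spaces*. Kluwer.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A., and Syrgkanis, V. (2021). Long story short: omitted variable bias in causal machine learning. arXiv:2112.13398.

Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity: extending omitted variable bias. *JRSS B* 82.

Díaz, I., Williams, N., Hoffman, K. L., and Schenck, E. J. (2023). Nonparametric causal effects based on longitudinal modified treatment policies. *JASA* 118.

Dong, J., Durfee, D., and Rogers, R. (2020). Optimal differential privacy composition for exponential mechanisms. *ICML*.

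Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *JASA* 118.

Dorn, J., Guo, K., and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. *JASA* 120.

Fan, K. (1953). Minimax theorems. *PNAS* 39.

Imbens, G. W. (2003). Sensitivity to exogeneity assumptions in program evaluation. *American Economic Review* 93.

Ji, W., Lei, L., and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. *American Economic Review* 101.

Kennedy, E. H. (2019). Nonparametric causal effects based on incremental propensity score interventions. *JASA* 114.

Kirchheim, B. and Kristensen, J. (2001). Differentiability of convex envelopes. *C. R. Acad. Sci. Paris* 333.

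Kolotilin, A., Corrao, R., and Wolitzky, A. (2025). Persuasion and matching: optimal productive transport. *Journal of Political Economy* 133.

Levis, A. W., Kennedy, E. H., McClean, A., Balakrishnan, S., and Wasserman, L. (2024). Stochastic interventions, sensitivity analysis, and optimal transport. arXiv:2411.14285.

Liero, M., Mielke, A., and Savaré, G. (2018). Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures. *Inventiones Mathematicae* 211.

Shen, S., Bacak, V., and Kennedy, E. H. (2026). Sensitivity analysis for incremental effects, with application to a study of victimization & offending. arXiv:2601.17779.

Susmann, H., McClean, A., and Díaz, I. (2025). Non-overlap average treatment effect bounds. arXiv:2509.20206.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *JASA* 101.

Tan, Z. (2025). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. *Biometrika*; arXiv:2308.15725.

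Zhang, Y. and Zhao, Q. (2022). $L^\infty$- and $L^2$-sensitivity analysis for causal inference with unmeasured confounding. arXiv:2211.04697.

## Appendix A: Duality

Call a function of $(o,m)$ *regular* if it is bounded, measurable in $o$, and continuous in $m$. We use two standard facts.

- The laws of $(O,M)$ with $O\sim P$ and $M$ in a compact metric space form a compact convex set, in the topology generated by integrals of regular functions (Castaing et al., 2004).
- Consider a function on the product of a compact convex set and a convex set. If it is affine in each argument and continuous in the first, then the maximum over the first and the infimum over the second can be exchanged (Fan, 1953).

**Lemma 1.** *Let $g$ be a decreasing limit of regular functions $g_k$, and let $c$ be regular. Let $\mathcal D$ be the set of calibrated laws $\gamma$ with $\int c\,d\gamma\ge c_0$. If $\mathcal D$ is nonempty, then*
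$$\max_{\gamma\in\mathcal D}\int g\,d\gamma=\inf_{\kappa\ge0,\lambda}\Big[\mathbb E_P\sup_m\Big\{g+\kappa c+\sum_t\lambda_t^\top(S_t-m_t)\Big\}-\kappa c_0\Big].$$

*Proof.* Products of an indicator in $H_t$ and a continuous function of $m$ determine measures. Hence $\gamma$ is calibrated if and only if $\int\lambda_t^\top(S_t-M_t)\,d\gamma=0$ for all multipliers and all $t$. So $\mathcal D$ is compact.

For $g_k$, exchange the maximum and infimum in the Lagrangian. The maximum over all laws with margin $P$ is the expected pointwise maximum, by measurable selection. This proves the identity for $g_k$.

For $g$, the right side is at least the left side by weak duality, and at most the common value for $g_k$. Finally, $\max_{\mathcal D}\int g_k\,d\gamma$ decreases to $\max_{\mathcal D}\int g\,d\gamma$, as holds for any decreasing sequence of continuous functions on a compact set. ∎

*Proof of Theorem 1.* For $P^*\in\mathcal M(P)$, the law of $(O,m)$ is calibrated by the tower property. Conversely, a calibrated law belongs to $\mathcal M(P)$ with $U_t=M_t$, and then $m_t=M_t$. It factorizes into kernels as in Assumption 1. In Example 1, $e_t(A_t)>0$ almost surely, so the boundary convention does not affect $F$.

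By that convention, $f$ is a decreasing limit of regular functions. Apply Lemma 1 with $g=f$, $c=\sum_t|A_t-e_t|^2$ and $c_0=(1-\rho)r(P)$. The law with no confounders is feasible. Apply it again with $g=f+\kappa\sum_t|A_t-e_t|^2$ and no constraint. Together these give (1) and attainment.

Now mix two structural models, recording the component in $U_1$. Both $\psi$ and $r$ are averaged. Hence every value between the endpoints is attained. ∎

## Appendix B: Smoothness

Fix $\kappa$, and write $V=V_\kappa$ and $\mathcal V(P^*)=F(P^*)+\kappa r(P^*)$. Extend both to finite measures by positive homogeneity. They are nonnegative. Recording the component in $U_1$, as above, gives
$$V(\mu+\nu)\ge V(\mu)+V(\nu).\tag{5}$$
Let $c_T=1/(6T)$. The symbol $C_0$ denotes universal constants.

**Lemma 2.** *If $u$ is a function of the complete data with $\|u\|_\infty\le c_T$, then*
$$\big|\mathcal V\{(1+u)P^*\}-\mathbb E\{(1+u)\varphi^*\}\big|\le\mathbb E(\Xi u^2).$$
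*In Example 2, $\Xi$ is a constant depending on $(\kappa,T,B)$. In Example 1, $\Xi=C_0T\{\kappa+ZR_T+\sum_t(J_t+N_t)\}$, which is integrable. In both cases $\mathbb E(D_t\mid G_t)=0$.*

*Proof.* Primes denote quantities under $(1+u)P^*$. With $u_t=\mathbb E(u\mid G_t)$,
$$m_t'-m_t=\frac{\mathbb E\{u(S_t-m_t)\mid G_t\}}{1+u_t},\qquad\text{so}\quad|m_t'-m_t|^2\lesssim\mathbb E(u^2\mid G_t).\tag{6}$$
The penalty satisfies
$$\mathbb E\{(1+u)|A_t-e_t'|^2\}=\mathbb E\{(1+u)|A_t-e_t|^2\}-\mathbb E\{(1+u)|e_t'-e_t|^2\}.$$
So it contributes the last term of (2), with error at most $C_0\kappa T\,\mathbb E(u^2)$.

In Example 2, $f$ has bounded second derivatives in $\alpha$, and $\partial f/\partial\alpha_t=ZR_T/\alpha_t$. Taylor's theorem and (6) give, up to $O(\mathbb Eu^2)$,
$$\mathbb E\{(1+u)f(O,m')\}=\mathbb E\{(1+u)f(O,m)\}+\sum_t\mathbb E\Big\{\frac{\mathbb E(ZR_T\mid G_t)}{\alpha_t}(W_t-\alpha_t)\,u\Big\}.$$
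The last sum is $\sum_t\mathbb E(D_tu)$, and $\mathbb E(D_t\mid G_t)=0$ by the definition of $\alpha_t$.

In Example 1, let $u_t(a)=\mathbb E(u\mid G_t,A_t=a)$. Then $e_t'(a)=e_t(a)\{1+u_t(a)\}/(1+u_t)$, and hence
$$w_t'=w_t\,\frac{1+\bar u_t}{1+u_t(A_t)},\qquad\bar u_t=\sum_a b_t(a)u_t(a),\qquad b_t(a)=\frac{e_t(a)K_t(A_t\mid a)}{q_t(A_t)}.$$
Here $b_t$ is a probability vector; when $q_t(A_t)=0$, both $w_t$ and $w_t'$ vanish. For any bounded $G_t$-measurable function $k(a)$, summing over the value of $A_t$ gives
$$\mathbb E\Big\{ZR_T\sum_ab_t(a)k(a)\Big\}=\mathbb E\Big\{R_{t-1}\sum_{a,a'}e_t(a)k(a)K_t(a'\mid a)v_t(a')\Big\}=\mathbb E\{N_tk(A_t)\}.\tag{7}$$
Also $J_t=\mathbb E(ZR_T\mid G_t,A_t)$. Taking $k$ constant in $a$ shows that $\mathbb E(D_t\mid G_t)=0$ and $\mathbb EN_t=\mathbb EJ_t\le1$.

The $2T+1$ quantities $u,\bar u_t,u_t(A_t)$ have absolute sum at most $1/2$. Therefore
$$\Big|(1+u)\prod_t\frac{1+\bar u_t}{1+u_t(A_t)}-1-u-\sum_t\{\bar u_t-u_t(A_t)\}\Big|\le C_0T\Big[u^2+\sum_t\{\bar u_t^2+u_t(A_t)^2\}\Big].$$
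Multiply by $ZR_T$ and integrate. By (7), the linear terms are
$$\mathbb E(ZR_T\bar u_t)=\mathbb E(N_tu),\qquad\mathbb E\{ZR_Tu_t(A_t)\}=\mathbb E(J_tu).$$
By (7) and Jensen's inequality, the quadratic terms satisfy
$$\mathbb E(ZR_T\bar u_t^2)\le\mathbb E(N_tu^2),\qquad\mathbb E\{ZR_Tu_t(A_t)^2\}\le\mathbb E(J_tu^2).$$
This proves the claim. ∎

*Proof of Theorem 2.* Let $P^*$ attain $V(P)$. Then $\mathbb E\varphi^*=V(P)$.

**Step 1: $\varphi^*$ is a function of $O$.** If $u$ is bounded and $\mathbb E(u\mid O)=0$, then $(1+\varepsilon u)P^*\in\mathcal M(P)$ for small $\varepsilon$ of either sign. Optimality and Lemma 2 give $\mathbb E(u\varphi^*)=0$. Take $u=s-\mathbb E(s\mid O)$, where $s$ is the sign of $\varphi^*-\mathbb E(\varphi^*\mid O)$. This gives $\varphi^*=\mathbb E(\varphi^*\mid O)$ almost surely. Call this function $\varphi_P$.

**Step 2: a supporting inequality.** Let $\ell(O)\ge0$ be bounded. The measure $(1-\varepsilon\ell)P^*$ has observed margin $(1-\varepsilon\ell)P$. By (5) and Lemma 2, for small $\varepsilon>0$,
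$$V(P)\ge V\{(1-\varepsilon\ell)P\}+\varepsilon V(\ell P)\ge V(P)-\varepsilon\,\mathbb E(\ell\varphi_P)-O(\varepsilon^2)+\varepsilon V(\ell P).$$
Hence
$$V(\ell P)\le\mathbb E(\ell\varphi_P).\tag{8}$$
Since $V\ge0$, it follows that $\varphi_P\ge0$ almost surely.

**Step 3: boundedness.** In Example 2, (2) is bounded by a constant depending on $(\kappa,T,B)$. Consider Example 1. Fix $t$, a level $a$, and an event $E$ determined by $G_t$. Append to $U_t$ the indicator of $E\cap\{A_t=a\}$. The new law is in $\mathcal M(P)$.

Later histories already determine this indicator, so only $e_t$ changes, and only on $E$. It becomes a point mass at $a$ if $A_t=a$. Otherwise it becomes $e_t$ conditioned on avoiding $a$. Before the change,
$$\mathbb E(ZR_T\mid G_t)=R_{t-1}\sum_{a',a''}e_t(a')K_t(a''\mid a')v_t(a'').$$
On $E$, the change deletes the terms in which exactly one of $a',a''$ equals $a$. So $F$ increases by at least
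$$\mathbb E\big[\mathbf 1_E\,R_{t-1}v_t(a)\{q_t(a)-e_t(a)K_t(a\mid a)\}\big].$$
Nothing changes where $e_t(a)=1$. Elsewhere $|a-e_t|^2\le2\{1-e_t(a)\}^2$, so $r$ decreases by
$$\mathbb E\Big[\mathbf 1_E\,\mathbf 1\{e_t(a)<1\}\frac{e_t(a)|a-e_t|^2}{1-e_t(a)}\Big]\le2\,\mathbb E\{\mathbf 1_Ee_t(a)\}.$$
Since $P^*$ is optimal and $E$ is arbitrary,
$$R_{t-1}v_t(a)\{q_t(a)-e_t(a)K_t(a\mid a)\}\le2\kappa\,e_t(a)\quad\text{almost surely}.$$
Put $a=A_t$ and divide by $e_t(A_t)$. This gives
$$J_t\le2\kappa+R_{t-1}K_t(A_t\mid A_t)v_t(A_t)\le2\kappa+N_t,$$
that is, $D_t\le2\kappa$. Also $|A_t-e_t|^2\le2$. With $L=1+4\kappa T$, (2) and Step 2 now give
$$0\le\varphi_P\le L-ZR_T,\qquad -D_t\le L.$$
Hence $ZR_T\le L$, $J_t\le L$ and $N_t\le2L$, so that $\Xi\le C_0T^2L$.

In both examples we therefore have $0\le\varphi_P\le L$, and a constant $C_1$ not depending on $P$ such that
$$V\{(1+u)P\}\ge\mathbb E\{(1+u)\varphi_P\}-C_1\mathbb E(u^2)\quad\text{whenever }u=u(O),\ \|u\|_\infty\le c_T.\tag{9}$$

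**Step 4: $V$ is Lipschitz in total variation.** Write $|\nu|$ for the total variation norm. For finite measures $\mu,\nu$ and $s\in(0,1)$, the measure $\mu+\nu$ has bounded density with respect to $\mu+s\nu$. Applying (8) at $\mu+s\nu$ gives
$$V(\mu+\nu)\le V(\mu+s\nu)+L|\nu|.$$
Each $\zeta_{\kappa,\lambda}$ is bounded above, and is nonnegative as one sees by taking $m_t=S_t$. So by (1), $V$ is an infimum of continuous functionals, and is upper semicontinuous in total variation. Letting $s\downarrow0$ gives $V(\mu+\nu)\le V(\mu)+L|\nu|$.

By (5), $V$ is also monotone. Comparing two measures through their minimum, we obtain
$$|V(\mu)-V(\nu)|\le L|\mu-\nu|.$$
By truncation, (8) now holds for every integrable $\ell\ge0$. Thus $\varphi_P$ is a certificate at $P$.

**Step 5: the remainder.** Given integrable $\ell\ge0$, let $\ell_1$ be $\ell$ clipped to $[1-c_T,1+c_T]$. Then
$$(\ell_1-1)^2\le9(\sqrt\ell-1)^2,\qquad|\ell-\ell_1|\le(1+6/c_T)(\sqrt\ell-1)^2.$$
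By (9) and Step 4,
$$0\le\mathbb E(\ell\varphi_P)-V(\ell P)\le C_0(C_1+TL)\,\mathbb E(\sqrt\ell-1)^2.\tag{10}$$

It remains to condition on $X_1$. Let $\ell_0=\mathbb E(\ell\mid X_1)$. Reweighting $P^*$ by $\ell_0$ changes no conditional expectation given $G_t$, so $\mathcal V(\ell_0P^*)=\mathbb E(\ell_0\varphi_P)$. By (8), $\ell_0P^*$ attains $V(\ell_0P)$, and its function (2) is again $\varphi_P$. We may therefore apply (10) at $\ell_0P$ with density $\ell/\ell_0$. For a probability density $\ell$, the expectation on the right becomes $d_H^2(\ell P,P)$. This is (ii), with $(\ell P,P)$ in the roles of $(P,\overline P)$.

**Step 6: certificates.** Let $\varphi$ be a certificate, and put $g=\varphi-\varphi_P$. Take $u=-sg$, with $s=\min\{1/(2C_1),\,c_T/\|g\|_\infty\}$. By (9),
$$0\le\mathbb E\{(1+u)\varphi\}-V\{(1+u)P\}\le\mathbb Eg-s\|g\|^2+C_1s^2\|g\|^2.$$
So $\|g\|^2\le(2/s)\,\mathbb Eg$, which gives (iii). Any other maximizer yields a certificate with $\mathbb Eg=0$, and hence the same function. This completes (i). ∎

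We record one consequence. Since $r(P^*)\le4T$, the function $\varphi_{\kappa',P}+4T|\kappa-\kappa'|$ is a $\kappa$-certificate with excess mean at most $8T|\kappa-\kappa'|$. By (iii), on bounded sets of $\kappa$,
$$\|\Phi_\kappa-\Phi_{\kappa'}\|^2\lesssim|\kappa-\kappa'|.\tag{11}$$

*Proof of Corollary 1.* The function
$$\Psi(\kappa)=V_\kappa(P)-\kappa(1-\rho)r(P)=\mathbb E_P\Phi_\kappa$$
is convex and Lipschitz, and $\Psi(0)\le1$. The law with no confounders gives $\Psi(\kappa)\ge\kappa\rho\,r(P)$. This locates the minimizers.

If the minimizer is not unique, then $\kappa\mapsto V_\kappa$ has slope $(1-\rho)r(P)$ on an open interval. These intervals are disjoint for different $\rho$, so there are only countably many such $\rho$.

Let $P_\varepsilon=(1+\varepsilon u)P$, with $u$ bounded and of mean zero. Theorem 2(ii), and the expansion of the penalty in Lemma 2, give
$$V_\kappa(P_\varepsilon)-\kappa(1-\rho)r(P_\varepsilon)=\Psi(\kappa)+\varepsilon\,\mathbb E(u\Phi_\kappa)+O(\varepsilon^2),$$
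uniformly over bounded $\kappa$. The minimizers under $P_\varepsilon$ stay bounded, and so converge to $\kappa^*$ when it is unique. By (11), the minimum has derivative $\mathbb E(u\Phi_{\kappa^*})$ at $\varepsilon=0$.

For generalized policies, $\Phi_\kappa\in[-2\kappa T,\,1+4\kappa T]$ and $\kappa^*T\le1/(\rho\bar r)$. This gives (3). ∎

## Appendix C: Explicit solutions

*Proof of Proposition 1.* Here $e_t$ denotes the scalar probability of treatment, so the residual variance at time $t$ is $2e_t(1-e_t)$. Put $p_t=e_1\cdots e_t$. Elementary calculus gives, for $y\le\theta$,
$$\eta(y,\theta)=\sup_{0<e\le1}\frac{y+(1-e)(2\kappa e-\theta)}{e}.\tag{12}$$
So $\eta$ is jointly convex and nondecreasing in $y$, which makes the program convex.

For admissible $\theta$ and $e_t\in[0,1]$, (12) gives
$$e_t\xi_t(y)+(1-e_t)\theta_t\ge\xi_{t-1}(y)+2\kappa e_t(1-e_t).$$
The case $e_t=0$ holds by admissibility. Multiply by $p_{t-1}$ and sum over $t$:
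$$\sum_tp_{t-1}(1-e_t)\theta_t+p_T\,\xi_T(y)\ge y+2\kappa\sum_tp_{t-1}e_t(1-e_t).\tag{13}$$

Given any $P^*$, let $Q$ be the intervention law, with $Y=1$ where $p_T=0$. On $\{\tau\ge t\}$, the $P^*$-law of $G_t$ is $p_{t-1}\cdot Q$. On $\{\tau>T\}$, the complete data law is $p_T\cdot Q$. Integrating (13) under $Q$ shows that the first two terms of $\varphi_\theta$ have mean at least
$$F(P^*)+\kappa\,\mathbb E\sum_{t\le\tau\wedge T}|A_t-e_t|^2.$$
For $t>\tau$, any function of $H_t$ predicts $A_t$ no better than $e_t$ does. So $\varphi_\theta$ is a certificate.

Conversely, fix $\zeta=\zeta_{\kappa,\lambda}$ and versions of the kernels of $P$. Define
$$\theta_t=\mathbb E\Big(\zeta-\kappa\sum_{s>t}|A_s-\pi_s|^2\ \Big|\ X_1,\dots,X_t,\ \tau=t\Big).$$
Fix a path $(x_1,\dots,x_T,y)$ and numbers $e_t\in[0,1]$. Consider the law that follows this path while treated, treats with probability $e_t$ at time $t$, and uses the kernels of $P$ after the first untreated time. Under this law, the mean of $\zeta$ is at least $F+\kappa r$. This is inequality (13), with $\xi_T(y)$ replaced by the value of $\zeta$ on the fully treated path, and with $y$ on the right replaced by $1$ if $p_T=0$.

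Take $e_t=0$, divide by $p_{t-1}$, and maximize over $e_1,\dots,e_{t-1}>0$ using (12). By induction on $t$, this gives $\theta_t\ge\xi_{t-1}(1)$. Taking all $e_t>0$ gives $\zeta\ge\xi_T(y)$ on the fully treated path in the same way. Thus $\theta$ is admissible and $\mathbb E\varphi_\theta\le\mathbb E\zeta$. Now apply (1). ∎

*Proof of Proposition 2.* (i) For $\varphi=Y+Wg^2$, consider the inequality
$$\textstyle\int\varphi\,d\mu\ge\int WY\,d\mu\big/\int W\,d\mu,\tag{14}$$
for laws $\mu$ of $(A,Y)$ at a fixed $x$. Suppose $\mu$ puts masses $p,p'$ on two points. Then (14) reads
$$(pwg^2+p'w'g'^2)(pw+p'w')\ge pp'(w-w')(y-y').$$
The infimum over $p$ of the left side divided by $pp'$ is $ww'(g+g')^2$. So (14) holds for all two-point laws if and only if (4) holds.

Now let $\mu$ be general, with $\alpha=\int W\,d\mu$. Then $\mu$ is the sum of its restriction to $\{W=\alpha\}$ and, when $W$ is not constant,
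$$\iint_{w>\alpha>w'}\{(\alpha-w')\delta_o+(w-\alpha)\delta_{o'}\}\,\frac{\mu(do)\,\mu(do')}{\int(W-\alpha)_+\,d\mu}.$$
Each component is a one- or two-point measure under which $W$ has mean $\alpha$. For fixed $\alpha$, (14) is linear in $\mu$. Hence (4) implies (14) for every $\mu$.

Applying (14) given $(X,U)$ shows that $\overline\psi_1\le\mathbb E(Y+Wg^2)$. Conversely, each $\zeta_{0,\lambda}$ satisfies (14). It therefore equals $Y+Wg^2$ for some $g$ satisfying (4), and (1) gives equality.

(ii) On the binary support, the only nontrivial constraint is
$$g(x,1,1)+g(x,0,0)\ge\sqrt{1-e^{-\delta}}.$$
Off the support we may take $g=1$. The minimum of $e^\delta p_{11}g(x,1,1)^2+p_{00}g(x,0,0)^2$ under this constraint is $\chi(p_{11},p_{00})$. Replace $Y$ by $1-Y$ for the lower bound.

(iii) Relabeling the arms, assume $\delta>0$. Replacing $Y$ by a Bernoulli$(Y)$ draw preserves $\psi$ in every structural model, so it can only enlarge the identified set. The function $\chi$ is concave and homogeneous, hence superadditive. So
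$$\chi(p_{11},p_{00})+\chi(p_{10},p_{01})\le\chi(\pi,1-\pi)=q_\delta-\pi.$$

For a generalized policy with any $T$, take $U_1=O$. Then $R_T=\prod_tK_t(A_t\mid A_t)$, and the values of $\psi$ compatible with this law fill an interval of length $1-\mathbb ER_T$. For a $q_\delta$-policy, the chance of keeping the natural value is at most the overlap of the two treatment distributions:
$$\mathbb E\{K_t(A_t\mid A_t)\mid H_t\}\le1-|q_{\delta,t}-\pi_t|.\tag{15}$$
Taking $T=1$ completes the proof. ∎

*Proof of Proposition 3.* By Jensen's inequality,
$$\mathrm{KL}(P^*\,\|\,R_T\cdot P^*)=\sum_t\mathbb E(\log\alpha_t-\log W_t)\le\sum_t\mathbb E\{\log\mathbb E(W_t\mid H_t)-\log W_t\}.$$
Pinsker's inequality gives the first claim. For $W_t=e^{\delta A_t}$ with $A_t\in[0,1]$, Hoeffding's lemma bounds each summand by $\delta^2/8$. For the last claim, $|q_{\delta,t}-\pi_t|\ge\epsilon(1-\epsilon)(1-e^{-|\delta|})$. Iterate (15) to bound $\mathbb ER_T$. ∎

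## Appendix D: Estimation results

*Proof of Theorem 3.* Expectations of estimated functions are conditional on the data used to fit them. Since $\mathbb E\sum_t|A_t-\widehat\pi_t|^2=r(P)+\Delta_1$,
$$-\kappa_{\max}\Delta_1\le\mathbb E_P\widehat\Phi_\kappa-\Psi(\kappa)\le\Delta_2\qquad(\kappa\in\mathcal K_n).\tag{16}$$
Also $\Psi\ge\overline\psi_\rho$. Part (i) follows from these two facts and the Berry–Esseen theorem for bounded variables.

Put $\Delta=\Delta_1+\Delta_2$. By Theorem 2(iii), $\max_\kappa\|\widehat\Phi_\kappa-\Phi_\kappa\|^2\lesssim\Delta$. Let $\mathbb G$ be the centered empirical mean over the second sample. The grid has $O(n)$ points, so Bernstein's inequality and a union bound give
$$\max_{\kappa\in\mathcal K_n}|\mathbb G(\widehat\Phi_\kappa-\Phi_\kappa)|=O_P\Big(\sqrt{\frac{\Delta\log n}{n}}+\frac{\log n}{n}\Big)=O_P\Big(\Delta+\frac{\log n}{n}\Big).\tag{17}$$

Next, chain along the dyadic subgrids. At level $i$ there are $O(2^i)$ increments of $\Phi_\kappa$. They are uniformly bounded, and by (11) each has variance $O(2^{-i})$. By Bernstein's maximal inequality, the expected maximum of $|\mathbb G|$ over them is $O\big(\sqrt{i2^{-i}/n}+i/n\big)$. Summing over levels gives, for $j\ge1$,
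$$\mathbb E\max_{\substack{\kappa,\kappa'\in\mathcal K_n\\|\kappa-\kappa'|\le\kappa_{\max}2^{-j}}}|\mathbb G(\Phi_\kappa-\Phi_{\kappa'})|\lesssim\sqrt{\frac{j2^{-j}}{n}}+\frac{\log^2n}{n}.\tag{18}$$

Let $\kappa_n$ be a grid point nearest to a minimizer of $\Psi$, so that $\Psi(\kappa_n)-\overline\psi_\rho=O(1/n)$. The definition of $\widehat\kappa$, together with (16) and (17), gives
$$0\le\Psi(\widehat\kappa)-\overline\psi_\rho\le|\mathbb G(\Phi_{\widehat\kappa}-\Phi_{\kappa_n})|+O_P(\Delta+\log n/n).\tag{19}$$
By (18) with $j=1$ and the triangle inequality, the first term on the right is $O_P(n^{-1/2})$. The third sample adds a centered error of the same order. With (16), this proves (ii).

Under the conditions of (iii), (19) and uniqueness imply $\widehat\kappa\to\kappa^*$ in probability. Letting $j\to\infty$ slowly in (18), the right side of (19) is then $o_P(n^{-1/2})$. By (16),
$$\mathbb E_P\widehat\Phi_{\widehat\kappa}=\overline\psi_\rho+o_P(n^{-1/2}).$$
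By (11) and Theorem 2(iii), $\|\widehat\Phi_{\widehat\kappa}-\Phi_{\kappa^*}\|=o_P(1)$. The third sample is independent of $\widehat\Phi_{\widehat\kappa}$, so Chebyshev's inequality gives
$$(\mathbb P_n-\mathbb E_P)(\widehat\Phi_{\widehat\kappa}-\Phi_{\kappa^*})=o_P(n^{-1/2}).$$
This proves (iii). ∎
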